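\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examp}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Fk}{Fk}
\DeclareMathOperator{\re}{Re}
\let\phi=\varphi
\let\e=\varepsilon

\begin{document}

\title[The Monge problem for Lorentzian cost functions]{Exact conditions in the Monge problem for Lorentzian cost functions}
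\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Monge problem on a globally hyperbolic Lorentz-Finsler manifold is considered. We characterize the measures every part of which is transported to every acausal, respectively achronal, target by a unique optimal coupling induced by a map. The conditions depend only on the light cones. As a consequence the solution of the Monge problem in \cite{suhr} extends to singular measures and to hypersurfaces which are not spacelike. On a smooth spacelike hypersurface of dimension at least three the exact condition for acausal targets lies strictly between the two conditions known from the quadratic cost.
\end{abstract}

\maketitle

\section{Introduction}

This article determines when optimal transport in a spacetime is forced to split mass. The cost is the negative Lorentzian distance, extended by $\infty$ to pairs which are not causally related. For the squared Riemannian distance the corresponding question has a complete answer. It suffices that the initial measure vanishes on Lipschitz hypersurfaces, see \cite{gm}, and by a theorem of Gigli \cite{gigli} it is necessary and sufficient that it vanishes on graphs of differences of convex functions. Both statements rest on the semiconvexity of a Kantorovich potential. In a spacetime mass can move along light rays, and then there need not be a potential at all \cite{ks}. It turns out that the Riemannian answer is false in this situation.

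The transport problem between parallel spacelike hyperplanes of Minkowski space goes back to Brenier \cite{brenier}. Bertrand and Puel \cite{bp} solved its Monge problem. Suhr \cite[Theorems 2.12 and 2.13]{suhr} passed to globally hyperbolic Lorentz-Finsler manifolds. He showed that the optimal coupling is unique and induced by a map if the target is concentrated on an achronal set and the initial measure is absolutely continuous, either on a locally uniformly spacelike hypersurface or on the spacetime. He also observed that this fails if both measures are merely assumed to lie on achronal sets. Kell and Suhr \cite{ks} obtained an optimal map, in general not unique, for arbitrary targets when the initial measure is absolutely continuous on the spacetime. Akdemir \cite{akdemir} proved a synthetic version for timelike transport. Powers of the Lorentzian distance are treated in \cite{mccann,metsch}, and transport inside a null hypersurface in \cite{cmm}. All these Lorentzian results assume absolute continuity.

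The two theorems of Suhr are improved here in three directions. First, the assumption on the initial measure is replaced by a necessary and sufficient one, see Theorems \ref{Tacausal} and \ref{Tachronal}. The main point is that a measure which can be split into two directions by some optimal transport can also be split by a purely lightlike one. Second, the criterion is verified in concrete cases, see Theorem \ref{Texplicit}. Absolute continuity can be weakened to vanishing on rectifiable sets of codimension one. If absolute continuity on a hypersurface is kept, both measures may lie on arbitrary achronal sets, provided that one of the two sets is acausal. Third, on a smooth spacelike hypersurface the criterion for acausal targets is expressed through the differentiable structure alone and is compared with the Riemannian conditions, see Theorems \ref{Tslice} and \ref{Tridge}.

Several tools are borrowed. Potentials are built by Rockafellar's construction, see \cite{villani}. The use of preorders to study couplings of infinite-valued costs follows Bianchini and Caravenna \cite{bc}. Applying monotonicity directly to nearby points, without a potential, is the method of \cite{cdp,jylha}. Lemma \ref{Lruled} refines \cite[Propositions 3.17 and 3.21]{suhr} by means of Minty's argument in the form given in \cite{mpw}. The statements are collected in Section \ref{results} and proved in Section \ref{proofs}.

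\section{The results}\label{results}

The setting is that of \cite[Section 2]{suhr}. Thus $M$ is a smooth manifold with $m:=\dim M\ge2$, and $\LL\colon TM\to\R$ is continuous, positively homogeneous of degree two and smooth off the zero section. The forms $g_v:=\frac12\partial_v^2\LL$ have signature $(+,-,\dots,-)$. Further $\CC$ is a closed field of convex cones over $M$ whose interior is a component of $\{\LL>0\}$. The Lagrangian $L$ equals $-\sqrt\LL$ on $\CC$ and $\infty$ elsewhere. Vectors in $\inte\CC$ are {\it timelike} and nonzero vectors in $\partial\CC$ are {\it lightlike}. We assume that $(M,L)$ is globally hyperbolic. We fix a complete Riemannian metric and a splitting $\tau$, which is a smooth function with $d\tau(v)\ge\max\{\sqrt{\LL(v)},|v|\}$ on $\CC$.

The cost $c_L(x,y)$ is the infimum of $\int L(\dot\gamma)$ over curves from $x$ to $y$. A causal curve which attains it is a {\it minimizer}. Put $\ell:=-c_L$, write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if $\ell(x,y)>0$, and let $J^+:=\{(x,y)\,|\,x\le y\}$. The causal future and past of a set are denoted by $J^\pm(\cdot)$. A set is {\it achronal} if it contains no points $x\ll y$, and {\it acausal} if it contains no distinct points $x\le y$.

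Let $\PP_\tau(M)$ be the set of Borel probability measures for which $\tau$ is integrable. Let $\PP^+_\tau(M)$ be the set of pairs of such measures which have a {\it causal coupling}, i.e.\ one concentrated on $J^+$. Such a pair has an optimal coupling for $c_L$. Every optimal coupling is concentrated on a Borel set $G\subset J^+$ which is {\it cyclically monotone}:
$$\sum_{j=1}^k\ell(x_{j+1},y_j)\le\sum_{j=1}^k\ell(x_j,y_j)\quad\text{whenever }(x_j,y_j)\in G\text{ and }x_{k+1}=x_1,$$
see \cite[Propositions 2.4 and 2.7]{suhr}. The pair has the {\it Monge property} if its optimal coupling is unique and of the form $(\id,F)_\sharp\mu$ for a Borel map $F$. A measure {\it vanishes on} a set if the set is contained in a Borel null set.

\begin{definition}
A point $x$ is a {\it branch point} of $G\subset J^+$ if there are $(x,y_1),(x,y_2)\in G$ and minimizers from $x$ to $y_1$ and to $y_2$ with linearly independent initial velocities. The set of branch points is denoted by $\Br(G)$.

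A {\it semi-time function} is a bounded Borel function $f\colon M\to\R$ such that $x\le y$ implies $f(x)\le f(y)$ and $x\ll y$ implies $f(x)<f(y)$. Set
$$G_f:=\{(x,y)\in J^+\,|\,f(x)=f(y)\}.$$
The {\it crease set} of $f$ is $\Cr(f):=\Br(G_f)$.
\end{definition}

Note that $f$ need not be continuous. A point lies in $\Cr(f)$ exactly if two different lightlike geodesic segments start from it on which $f$ is constant. The name is taken from the theory of horizons \cite{bk}. Here, however, all level sets of $f$ contribute at once.

\begin{theorem}\label{Tacausal}
For $\mu\in\PP_\tau(M)$ the following are equivalent.
\begin{itemize}
\item[(1)] $\mu$ vanishes on the crease set of every semi-time function.
\item[(2)] For all $\nu$ with $(\mu,\nu)\in\PP_\tau^+(M)$, every optimal coupling is concentrated on a Borel set without branch points.
\item[(3)] Every $(\mu',\nu)\in\PP_\tau^+(M)$, with $\mu'$ absolutely continuous with respect to $\mu$ and $\nu$ concentrated on an acausal set, has the Monge property.
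\item[(4)] Every $(\mu',\nu)\in\PP_\tau^+(M)$, with $\mu'$ absolutely continuous with respect to $\mu$ and $\nu$ concentrated on a level set of $\tau$, has a causal coupling induced by a map.
\end{itemize}
\end{theorem}

One has to admit the measures $\mu'$ in (3) and (4), because a measure of full support has no causal coupling with any measure on an achronal set.

For achronal targets mass can also split along a single light ray. For a closed set $B$ define the {\it fork set}
$$\Fk(f,B):=\{x\,|\,(x,y)\in G_f\text{ for at least two points }y\in B\}.$$

\begin{theorem}\label{Tachronal}
For $\mu\in\PP_\tau(M)$ the following are equivalent.
\begin{itemize}
\item[(1)] $\mu$ vanishes on $\Fk(f,B)$ for every semi-time function $f$ and every closed achronal set $B$.
\item[(2)] Every $(\mu',\nu)\in\PP_\tau^+(M)$, with $\mu'$ absolutely continuous with respect to $\mu$ and $\nu$ concentrated on an achronal set, has the Monge property.
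\end{itemize}
\end{theorem}

In both theorems condition (1) involves only the cone field $\CC$, whereas the optimal couplings depend on $L$. In particular all the listed properties are conformally invariant.

For $Z\subset\R^d$, a {\it limiting secant} of $Z$ at $z_0\in Z$ is a limit of vectors $(z_k'-z_k)/|z_k'-z_k|$, where $z_k\neq z_k'$ lie in $Z$ and tend to $z_0$. On manifolds one uses charts. Call a set $A\subset M$ {\it locally uniformly spacelike} if none of its limiting secants lies in $\CC$. This includes the hypersurfaces of that name in \cite{suhr}. Indeed such a hypersurface is locally the zero set of a Lipschitz function whose differential stays in a compact set of covectors positive on $\CC\setminus\{0\}$, and this function increases strictly along short segments with direction close to $\CC$. A set is {\it $k$-rectifiable} if it is a countable union of Lipschitz images of subsets of $\R^k$. Hausdorff measures are denoted by $\HH^k$.

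\begin{theorem}\label{Texplicit}
Let $(\mu,\nu)\in\PP_\tau^+(M)$ with $\nu$ concentrated on an achronal set $B$. Each of the following assumptions implies the Monge property.
\begin{itemize}
\item[(a)] $\mu$ vanishes on $(m-1)$-rectifiable sets.
\item[(b)] $\mu$ is concentrated on a locally uniformly spacelike set and vanishes on $(m-2)$-rectifiable sets.
\item[(c)] $\mu$ is concentrated on an achronal set $A$ and vanishes on $\HH^{m-1}$-null sets, and at least one of $A$ and $B$ is acausal.
\end{itemize}
\end{theorem}

Part (a) contains \cite[Theorem 2.13]{suhr} and part (b) contains \cite[Theorem 2.12]{suhr}. Part (c) allows the tangent spaces of $A$ to be lightlike on a set of positive measure. It covers for instance the transport from an achronal piece of a light cone to an acausal Cauchy hypersurface. Its last assumption cannot be dropped, by the example following \cite[Theorem 2.12]{suhr}.

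Call a smooth function $\sigma\colon M\to\R$ a {\it defining function} if $d\sigma>0$ on $\CC_x\setminus\{0\}$ whenever $\sigma(x)=0$. By a {\it smooth spacelike hypersurface} we mean the zero set of a defining function. The level sets of $\tau$ are examples.

\begin{definition}
Let $A$ be a smooth manifold. A point $x\in K\subset A$ is a {\it corner} of $K$ if there are two smooth functions whose restrictions to $K$ have local maxima at $x$, and whose differentials at $x$ are nonzero and not positive multiples of each other. The {\it ridge} of a Borel function $w\colon A\to\R$ is the set of all $x$ which are corners of $\{w\le w(x)\}$.
\end{definition}

\begin{theorem}\label{Tslice}
Let $\mu\in\PP_\tau(M)$ be concentrated on a smooth spacelike hypersurface $A$. The following are equivalent.
\begin{itemize}
\item[(1)] $\mu$ vanishes on the ridge of every Borel function on $A$.
\item[(2)] Every $(\mu,\nu)\in\PP_\tau^+(M)$ with $\nu$ concentrated on an acausal set has the Monge property.
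\item[(3)] Every such pair has at least one optimal coupling induced by a map.
\end{itemize}
\end{theorem}

No auxiliary measure $\mu'$ appears here. To compare with the Riemannian theory, call a subset of an $n$-manifold a {\it Lipschitz hypersurface} if in some chart it is the graph of a Lipschitz function of $n-1$ variables. Call it a {\it $c-c$ hypersurface} if it is the graph of a difference of two convex functions.

\begin{theorem}\label{Tridge}
Consider the following conditions on a probability measure on an $n$-manifold:
\begin{itemize}
\item[(L)] it vanishes on Lipschitz hypersurfaces,
\item[(R)] it vanishes on ridges,
\item[(D)] it vanishes on $c-c$ hypersurfaces.
\end{itemize}
Then {\rm(L)}$\Rightarrow${\rm(R)}$\Rightarrow${\rm(D)}. The first implication is an equivalence if and only if $n\le2$. The second is an equivalence if and only if $n=1$.
\end{theorem}

Thus Gigli's condition (D) is not sufficient as soon as $m\ge3$. For $m=3$ the exact condition is (L). For $m\ge 4$ it lies strictly between the two.

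\begin{examp}
Let $\mu$ be concentrated on the graph of a strictly increasing function in the plane $\{t=0\}$ of Minkowski space $\R\times\R^2$. Send half of the mass at $(0,x)$ to $(1,x+e_1)$ and half to $(1,x+e_2)$. A point $x'\ne x$ of the graph can reach one of these two points only if it lies to the right of $x$. A coupling of $\mu$ with itself which never moves to the left is the identity. Hence the splitting coupling is the only causal one. No second order regularity of the graph is needed, which explains the failure of (D).
\end{examp}

Finally, the distinction between the two kinds of targets persists on smooth spacelike hypersurfaces.

\begin{prop}\label{Pcaustic}
In Minkowski space $\R\times\R^2$ there are compactly supported measures $\mu$ on $\{t=0\}$ and $\nu$ on an achronal set such that $\mu$ satisfies {\rm(R)}, the pair has exactly one causal coupling, and this coupling is not induced by a map.
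\end{prop}

\section{The proofs}\label{proofs}

\subsection{Local geometry}

Geodesics are the solutions of the Euler-Lagrange equation of $\LL$, and $\exp$ is their exponential map. The following standard facts are taken from \cite{ming1,ming2} and \cite[Propositions 2.3 and 3.10, Lemmas 3.3 and 3.11]{suhr}.

\begin{itemize}
\item[(F1)] The relation $\le$ is a closed partial order and $\ll$ is open. The function $\ell$ is upper semicontinuous and $\ell(x,z)\ge\ell(x,y)+\ell(y,z)$. Any $x\le y$ are joined by a minimizer. A nonconstant minimizer is, up to parameterization, a timelike or lightlike geodesic. Hence if a nonconstant causal curve from $x$ to $y$ is not a lightlike geodesic, then $x\ll y$.
\item[(F2)] Put $v^\flat:=g_v(v,\cdot)=\frac12\partial_v\LL$. For nonzero $v,u\in\CC_x$ one has $v^\flat(u)\ge\sqrt{\LL(v)\LL(u)}$, with equality exactly for proportional vectors. Let $\CC^*_x$ be the cone of covectors which are nonnegative on $\CC_x$. Then $v\mapsto v^\flat$ maps the lightlike vectors homeomorphically onto $\partial\CC^*\setminus\{0\}$. For lightlike $v$ the form $g_v$ is negative semidefinite on $\ker v^\flat$, with kernel $\R v$.
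\item[(F3)] Every point has arbitrarily small {\it normal} coordinate neighborhoods $U$. Any $x,y\in U$ are joined by a unique geodesic $t\mapsto\exp_x(tv(x,y))$, $t\in[0,1]$, in $U$, called the {\it segment} from $x$ to $y$. Off the diagonal $v$ is smooth and $\partial_yv$ is invertible. One has $x\le y$ if and only if $v(x,y)\in\CC$, and then the segment is the only minimizer.
\end{itemize}

In a normal neighborhood we compute in coordinates and set
$$W(x,y):=\tfrac12\LL(v(x,y)).$$
If $x\le y$ then $W=\ell^2/2$. If the direction of $v(x,y)$ is close enough to a lightlike direction, then $x\ll y$ is equivalent to $W(x,y)>0$ and $x\le y$ to $W(x,y)\ge0$, because $\partial_v\LL\ne0$ at lightlike vectors. Since $W$ is the action of $\LL/2$ along the segment $\gamma$ from $x$ to $y$, the first variation formula gives
\begin{equation}\label{Efirst}
\partial_xW=-v(x,y)^\flat,\qquad\partial_yW=\dot\gamma(1)^\flat.
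\end{equation}

\begin{lemma}\label{Lhess}
As $x\ne y$ tend to $x_0\in U$, one has $v(x,y)=y-x+o(|y-x|)$, all second derivatives of $W$ at $(x,y)$ stay bounded, and $\partial_x^2W(x,y)-g_{v(x,y)}\to0$.
\end{lemma}

\begin{proof}
Let $\gamma_{x,u}$ be the geodesic with initial data $(x,u)$. The map $(x,r,u)\mapsto\int_0^1\dot\gamma_{x,u}(sr)\,ds$ is smooth near $\{x_0\}\times\{0\}\times S^{m-1}$. It equals $u$ for $r=0$ and $(\exp_x(ru)-x)/r$ for $r>0$. By the implicit function theorem $V(x,r,e):=v(x,x+re)/r$ extends smoothly to $r=0$ for $e$ near $S^{m-1}$, with $V(x,0,e)=e$. Hence, as $(x,r)\to(x_0,0)$, the functions
$$(a,b)\mapsto r^{-2}W(x+ra,x+rb)=\tfrac12\LL\big(x+ra,V(x+ra,r,b-a)\big)$$
converge in $C^2$ near $\{0\}\times S^{m-1}$ to $\frac12\LL(x_0,b-a)$. Take $r=|y-x|$, $a=0$ and $b=(y-x)/r$.
\end{proof}

\begin{lemma}\label{Lshort}
Let $x_0\in R\subset U$, let $v$ be a continuous lightlike vector field on $R$, let $\alpha$ be a covector with $\alpha(v(x_0))>0$, and let $C<\infty$. For all small $t>0$ the map $y(x):=\exp_x(tv(x))$ has the following property. Suppose that $x_k\ne x_k'$ lie in $R$ and tend to $x_0$, and that $\Delta_k:=x_k'-x_k$ satisfies
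$$x_k'\le y(x_k),\qquad v(x_k)^\flat(\Delta_k)\ge-C|\Delta_k|^2,\qquad\Delta_k/|\Delta_k|\to e.$$
Then $v(x_0)^\flat(e)=0$ and $\alpha(e)\ne0$.
\end{lemma}

\begin{proof}
By (F2), $g_{v(x_0)}$ is negative definite on $H:=\ker v(x_0)^\flat\cap\ker\alpha$. By Lemma \ref{Lhess}, for small $t$ the form $Q:=\partial_x^2W(x_0,y(x_0))$ satisfies $Q(u,u)<-2tC$ for all unit vectors $u\in H$. Taylor's formula and \eqref{Efirst} give
$$0\le W(x_k',y(x_k))=-t\,v(x_k)^\flat(\Delta_k)+\tfrac12Q(\Delta_k,\Delta_k)+o(|\Delta_k|^2).$$
Together with the assumption this shows $v(x_k)^\flat(\Delta_k)=O(|\Delta_k|^2)$ and $Q(e,e)\ge-2tC$. So $v(x_0)^\flat(e)=0$ and $e\notin H$.
\end{proof}

\subsection{Branch points and crease sets}

The following {\it selection principle} will be used several times. If $Z\subset X\times Y$ is a Borel subset of a product of Polish spaces, its projection to $X$ is measurable for every finite Borel measure $\mu$, and $Z$ contains the graph of a $\mu$-measurable map on this projection \cite[Theorems 18.1 and 21.10]{kechris}. If the projection has positive measure, then by Lusin's theorem $Z$ contains the graph of a continuous map on a compact set $R$ with $\mu(R)>0$.

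For such a set we fix $x_0\in\supp(\mu|_R)$. To {\it shrink} $R$ means to intersect it with a small closed ball around $x_0$. This keeps $\mu(R)>0$. For $x,x'\in R$ we write $\Delta:=x'-x$.

\begin{lemma}\label{Lselect}
Let $G\subset J^+$ be a cyclically monotone Borel set, and assume that $\mu$ does not vanish on $\Br(G)$. Then there are a normal neighborhood $U$, a compact set $R\subset U$ with $\mu(R)>0$ and continuous maps $z_1,z_2\colon R\to U$ such that
\begin{itemize}
\item[(i)] $z_i(x)$ lies on a minimizer from $x$ to a point $y_i$ with $(x,y_i)\in G$,
\item[(ii)] the vectors $v_i(x):=v(x,z_i(x))$, $i=1,2$, are linearly independent,
\item[(iii)] the union of the graphs of $z_1$ and $z_2$ is cyclically monotone.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $M$ by countably many normal neighborhoods $U$. For each of them consider the Borel set of all $(x,z_1,z_2,y_1,y_2)\in U^3\times M^2$ with $(x,y_i)\in G$, $\ell(x,z_i)+\ell(z_i,y_i)=\ell(x,y_i)$ and $v(x,z_1),v(x,z_2)$ linearly independent. The union of the projections of these sets is $\Br(G)$. So the selection principle gives (i) and (ii). Let $(x_j,z_j)$ be finitely many points of the two graphs, with associated points $y_j$. Then
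$$\sum_j[\ell(x_{j+1},z_j)+\ell(z_j,y_j)]\le\sum_j\ell(x_{j+1},y_j)\le\sum_j\ell(x_j,y_j)=\sum_j[\ell(x_j,z_j)+\ell(z_j,y_j)],$$
which is (iii).
\end{proof}

The lemma applies to $G_f$. Indeed $\ell=0$ on $G_f$, and if $(x_j,y_j)\in G_f$ and $x_{j+1}\le y_j$ along a cycle, then $f$ takes the same value at all these points. In this case the $v_i(x)$ are lightlike and $f$ is constant on the segments from $x$ to $z_i(x)$. The next lemma is a converse.

\begin{lemma}\label{Lsemi}
Every $\sigma$-compact cyclically monotone set $G\subset\{\ell=0\}$ is contained in $G_f$ for some semi-time function $f$.
\end{lemma}

\begin{proof}
Let $(q_k)$ be dense in $M$. Let $E_k$ consist of $J^+(q_k)$ and of all points $q$ for which there are $(x_1,y_1),\dots,(x_j,y_j)\in G$ with
$$q_k\le y_1,\quad x_1\le y_2,\quad\dots,\quad x_{j-1}\le y_j,\quad x_j\le q.$$
The sets $E_k$ are $\sigma$-compact, so $f:=\sum_k2^{-k}1_{E_k}$ is Borel. Since $J^+(E_k)\subset E_k$, the function $f$ is nondecreasing for $\le$. If $(x,y)\in G$ and $y\in E_k$, then $x\in E_k$. Hence $G\subset G_f$.

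Let $q\ll q'$ and choose $k$ with $q\ll q_k\ll q'$. Then $q'\in E_k$ and $q\notin J^+(q_k)$. A chain as above ending at $q$ would give $x_j\ll y_1$, and thus
$$\ell(x_1,y_2)+\dots+\ell(x_{j-1},y_j)+\ell(x_j,y_1)>0=\sum_i\ell(x_i,y_i).$$
This contradicts cyclic monotonicity. So $q\notin E_k$ and $f(q)<f(q')$.
\end{proof}

\begin{lemma}\label{Lorder}
Let $R\subset U$ be compact, and let $y_1,y_2\colon R\to U$ be continuous with $v(x,y_1(x))$ and $v(x,y_2(x))$ lightlike and linearly independent. Assume that some $w\colon R\to\R$ satisfies
\begin{equation}\label{Eorder}
x'\le y_i(x)\Rightarrow w(x')\le w(x),\qquad x'\ll y_i(x)\Rightarrow w(x')<w(x)
\end{equation}
for $x,x'\in R$ and $i=1,2$. Then $R$ is contained in a crease set.
\end{lemma}

\begin{proof}
If $x_{j+1}\le y_{i_j}(x_j)$ along a cycle, then $w(x_j)$ does not depend on $j$, and therefore $\ell(x_{j+1},y_{i_j}(x_j))=0$ for all $j$. So the union of the two graphs is cyclically monotone, and Lemma \ref{Lsemi} applies.
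\end{proof}

The following proposition is the reduction to lightlike transport.

\begin{prop}\label{Preduce}
If $\mu$ vanishes on all crease sets, then it vanishes on $\Br(G)$ for every cyclically monotone Borel set $G\subset J^+$.
\end{prop}

\begin{proof}
Assume that $\mu$ does not vanish on $\Br(G)$, and take $R,z_i,v_i$ from Lemma \ref{Lselect}. After passing to a compact subset of positive measure, each $v_i$ is everywhere lightlike or everywhere timelike. We show that $R$ can be shrunk to a subset of a crease set. If both fields are lightlike, this is Lemma \ref{Lsemi}. If $v_i$ is timelike put
$$p_i(x):=v_i(x)^\flat/\sqrt{\LL(v_i(x))}=-\partial_x\ell(x,z_i(x))\in\inte\CC^*_x.$$
In that case shrink $R$ so that the functions $\ell(\cdot,z_i(x))$, $x\in R$, are positive and uniformly $C^2$ on a ball containing $R$. Choose the coordinates with $x_0=0$.

{\it Case 1: $v_1$ and $v_2$ are timelike.} For $x'\in R$ let $u(x')$ be the supremum of
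$$\sum_{j=0}^k\big[\ell(x_{j+1},z_{i_j}(x_j))-\ell(x_j,z_{i_j}(x_j))\big]$$
over all chains $x_0,x_1,\dots,x_{k+1}=x'$ in $R$ and all indices $i_j\in\{1,2\}$. All terms are finite. Closing the chain by a step from $x'$ to $x_0$ and using cyclic monotonicity shows $u(x')<\infty$. By construction
\begin{equation}\label{Epot}
u(x')-u(x)\ge\ell(x',z_i(x))-\ell(x,z_i(x))\ge-p_i(x)(\Delta)-C|\Delta|^2.
\end{equation}
Write $p_1(x_0)=p-q$ and $p_2(x_0)=p+q$. Then $p\in\inte\CC^*_{x_0}$, and (F2) gives $q(v_1(x_0))>0>q(v_2(x_0))$. So $p$ and $q$ are linearly independent, and we can fix $\Lambda>0$ with $p\pm\Lambda q\notin\CC^*_{x_0}$. For a constant $K$, to be chosen below, set
$$w(x):=-\Lambda u(x)-(\Lambda-1)p(x)-K|x|^2,\qquad a_i(x):=\Lambda p_i(x)-(\Lambda-1)p-2K\langle x,\cdot\rangle,$$
where $p$ is viewed as a linear function of the coordinates. By \eqref{Epot},
\begin{equation}\label{Esuper}
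w(x')-w(x)\le\xi(\Delta)+(\Lambda C-K)|\Delta|^2
\end{equation}
for $\xi=a_1(x)$ and $\xi=a_2(x)$, and hence for all $\xi$ in the interval between these covectors.

At $x_0$ this interval is $[p-\Lambda q,p+\Lambda q]$, whatever $K$ is. Thus for $x$ near $x_0$ its endpoints lie outside $\CC^*_x$ and its midpoint lies in $\inte\CC_x^*$. It meets $\partial\CC_x^*$ in two linearly independent covectors $\xi_1(x),\xi_2(x)$, which depend continuously on $x$. Let $u_i(x)$ be the lightlike vector with $u_i(x)^\flat=\xi_i(x)$, and put $y_i(x):=\exp_x(tu_i(x))$ for a small $t>0$. Neither $t$ nor the points $y_i(x_0)$ depend on $K$. Let $C'$ bound the second derivatives of $W$ near $(x_0,y_i(x_0))$. Now fix $K>\Lambda C+C'/t$ and then shrink $R$. If $x'\le y_i(x)$, then
$$0\le W(x',y_i(x))\le-t\,\xi_i(x)(\Delta)+C'|\Delta|^2.$$
So \eqref{Esuper} gives $w(x')<w(x)$ unless $x'=x$, and Lemma \ref{Lorder} applies.

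{\it Case 2: $v_1$ is lightlike and $v_2$ is timelike.} Let $x,x'\in R$ with $x'\le z_1(x)$. Monotonicity for the pairs $(x,z_1(x))$ and $(x',z_2(x'))$ gives
\begin{equation}\label{Emixed}
0\le\ell(x',z_1(x))\le\ell(x',z_2(x'))-\ell(x,z_2(x'))\le-p_2(x')(\Delta)+C|\Delta|^2.
\end{equation}
Squaring shows $W(x',z_1(x))=O(|\Delta|^2)$. By Taylor's formula $v_1(x)^\flat(\Delta)\ge-C'|\Delta|^2$ for some $C'$. Apply Lemma \ref{Lshort} to $v_1$, $C'$ and $\alpha:=p_2(x_0)$, with $t\le1$. Call the resulting map $y_1$, so that $y_1(x)\le z_1(x)$. Let $e$ be a limiting secant of $R$ at $x_0$ formed by pairs with $x'\le y_1(x)$. The lemma and \eqref{Emixed} yield
\begin{equation}\label{Esecant}
v_1(x_0)^\flat(e)=0,\qquad\alpha(e)<0.
\end{equation}

Choose $s>0$ with $\eta:=\alpha-s\,v_1(x_0)^\flat\in\partial\CC^*_{x_0}$. Since $\eta(v_1(x_0))>0$, one has $\eta=u_0^\flat$ for a lightlike vector $u_0$ which is not proportional to $v_1(x_0)$. Let $\beta$ be a smooth timelike curve with $\beta(0)=\exp_{x_0}(t'u_0)$, where $t'>0$ is small. By \eqref{Efirst}, $\partial_rW(x,\beta(r))>0$ near $(x,r)=(x_0,0)$. Hence there is a smooth function $w$ near $x_0$ with $w(x_0)=0$ such that $W(x,\beta(r))$ has the sign of $r-w(x)$. Again by \eqref{Efirst}, $dw(x_0)$ is a positive multiple of $\eta$.

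Set $y_2(x):=\beta(w(x))$. Then \eqref{Eorder} holds for $i=2$ near $x_0$. Every $e$ as in \eqref{Esecant} satisfies $dw(x_0)(e)<0$. Therefore, after shrinking $R$, the relations $x'\le y_1(x)$ and $x'\ne x$ imply $w(x')<w(x)$. Lemma \ref{Lorder} applies again.
\end{proof}

\subsection{Proof of Theorems \ref{Tacausal} and \ref{Tachronal}}

Denote by $\NN(B)$ the union of all inextendible lightlike geodesics which contain two points of $B$. Note that the closure of an achronal set is achronal, since $\ll$ is open.

\begin{lemma}\label{Lmonge}
Let $(\mu,\nu)\in\PP_\tau^+(M)$, where $\mu$ vanishes on crease sets and $\nu$ is concentrated on an achronal set $B$. The Monge property holds if $B$ is acausal, or if $\mu$ vanishes on $\NN(B)$, or if $\mu$ vanishes on $\Fk(f,\overline B)$ for all semi-time functions $f$.
\end{lemma}

\begin{proof}
An optimal coupling is concentrated on a $\sigma$-compact cyclically monotone set $G\subset J^+\cap(M\times B)$. The set $\{\ell=0\}$ is closed, so Lemma \ref{Lsemi} gives $f$ with $G\cap\{\ell=0\}\subset G_f$. By Proposition \ref{Preduce}, $\mu$ vanishes on $\Br(G)$.

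Let $x\notin\Br(G)$ and $(x,y_1),(x,y_2)\in G$ with $y_1\ne y_2$. Minimizers from $x$ to these points, one of which may be constant, lie on a single geodesic. So $y_1$ and $y_2$ are causally related and $B$ is not acausal. As $B$ is achronal, the geodesic is lightlike and $\ell(x,y_i)=0$. Thus $x\in\NN(B)\cap\Fk(f,\overline B)$.

Under each of the assumptions the fiber of $G$ over $\mu$-almost every point is therefore a single point. So every optimal coupling is induced by a Borel map. Applying this to the average of two optimal couplings shows that they coincide.
\end{proof}

We will also use the following observation. If one coupling of $\mu$ and $\nu$ is concentrated on $G_f$, then $\int f\,d\mu=\int f\,d\nu$. Since $f(x)\le f(y)$ on $J^+$, it follows that
\begin{equation}\label{Eall}
\text{every causal coupling is concentrated on $G_f$, has cost $0$, and is optimal.}
\end{equation}

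\begin{proof}[Proof of Theorem \ref{Tacausal}]
Assume (1). An optimal coupling is concentrated on a cyclically monotone Borel set $G$. By Proposition \ref{Preduce}, $\Br(G)$ is contained in a Borel null set, and removing the fibers over this set gives (2). Condition (1) passes to $\mu'$, so Lemma \ref{Lmonge} gives (3). Clearly (3) implies (4).

Now assume that $\mu$ does not vanish on $\Cr(f)$, and take $R,z_1,z_2$ from Lemma \ref{Lselect} for $G_f$. The coupling
$$\tfrac12(\id,z_1)_\sharp(\mu|_R)+\tfrac12(\id,z_2)_\sharp(\mu|_R)+(\id,\id)_\sharp(\mu|_{M\setminus R})$$
is optimal by \eqref{Eall}. Almost every point of $R$ is a branch point of any Borel set on which it is concentrated. So (2) fails.

To disprove (4), shrink $R$ and choose $b$ with $\tau(x)<b<\tau(z_i(x))$ on $R$. Let $y_i(x)$ be the point with $\tau=b$ on the segment from $x$ to $z_i(x)$. We claim that
\begin{equation}\label{Eunique}
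x,x'\in R\text{ and }(x',y_i(x))\in G_f\quad\Longrightarrow\quad x'=x.
\end{equation}
Indeed $f(x')=f(z_i(x))$. So by (F1) a causal curve from $x'$ to $y_i(x)$, followed by the segment to $z_i(x)$, is a lightlike geodesic. Thus $x$ and $x'$ lie on one geodesic. If they are distinct, call the earlier one $p$ and the later one $q$. One of the two segments from $q$ to $z_j(q)$ does not continue this geodesic. Then $p\ll z_j(q)$ and $f(p)<f(q)$, contradicting $f(x)=f(x')$.

Let $\mu':=\mu|_R/\mu(R)$ and $\nu:=\frac12\sum_i(y_i)_\sharp\mu'$. By \eqref{Eall} and \eqref{Eunique} the map $P\colon y_i(x)\mapsto x$ is well defined and the only causal coupling is $(P,\id)_\sharp\nu=\frac12\sum_i(\id,y_i)_\sharp\mu'$. Since $y_1(x)\ne y_2(x)$, it is not induced by a map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tachronal}]
One has $\Cr(f)\subset\bigcup_{b\in\Q}\Fk(f,\{\tau=b\})$. So (1) implies (2) by Lemma \ref{Lmonge}. Conversely assume that $\mu$ does not vanish on $\Fk(f,B)$. The selection principle gives a compact set $R$ of positive measure and continuous maps $y_1,y_2\colon R\to B$ which differ everywhere and have graphs in $G_f$. With $\mu':=\mu|_R/\mu(R)$, the coupling $\frac12\sum_i(\id,y_i)_\sharp\mu'$ is optimal by \eqref{Eall} and is not induced by a map.
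\end{proof}

\subsection{Proof of Theorem \ref{Texplicit}}

By Lemma \ref{Lmonge} it suffices to estimate the size of crease sets and of $\NN(B)$.

\begin{lemma}\label{Lsecant}
Let $z_0\in Z\subset\R^d$. If a linear map $P\colon\R^d\to\R^k$ vanishes on no limiting secant of $Z$ at $z_0$, then $P$ is bi-Lipschitz on a neighborhood of $z_0$ in $Z$. If there is such a map for every $z_0\in Z$, then $Z$ is $k$-rectifiable.
\end{lemma}

\begin{proof}
Otherwise there are $z_j\ne z_j'$ in $Z$ tending to $z_0$ with $|P(z_j'-z_j)|=o(|z_j'-z_j|)$. A subsequence gives a limiting secant in $\ker P$. The second claim follows by passing to a countable subcover.
\end{proof}

\begin{lemma}\label{Lruled}
Let $B$ be achronal.
\begin{itemize}
\item[(i)] $\NN(B)$ is $(m-1)$-rectifiable.
\item[(ii)] If $A$ is locally uniformly spacelike, then $\NN(B)\cap A$ is $(m-2)$-rectifiable.
\item[(iii)] If $A$ is compact and acausal, then $\HH^{m-1}(\NN(B)\cap A)=0$.
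\end{itemize}
\end{lemma}

\begin{proof}
The closure $\hat B$ of $J^+(B)\cap J^-(B)$ is achronal. For a normal neighborhood $U$ from a countable cover and rational $a<b$ let
$$Z:=\{(x,y)\in(\hat B\cap U)^2\,|\,x\le y,\ \tau(x)=a,\ \tau(y)=b\}.$$
For $z=(x,y)$ let $\gamma_z$ be the inextendible geodesic with initial velocity $v(x,y)$. A lightlike geodesic through two points of $B$ has a subarc in $\hat B$, so it is of the form $\gamma_z$ with $z$ in one of these countably many sets $Z$. It suffices to treat one of them.

Let $(X,Y)$ be a limiting secant of $Z$ at $z_0$, and let $v:=v(z_0)$, a lightlike vector. For $(x,y),(x',y')\in Z$ near $z_0$ achronality gives
$$W(x,y)=W(x',y')=0,\qquad W(x',y)\le0,\qquad W(x,y')\le0.$$
At first order this means $\partial_xW(X)+\partial_yW(Y)=0$ with both terms nonpositive, so both vanish. By \eqref{Efirst} and $W=\LL(v)/2$, the vectors $X$ and $Y':=\partial_yv(Y)$ therefore lie in $\ker v^\flat$. Further $W(x',y')-W(x',y)-W(x,y')+W(x,y)\ge0$ gives
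$$0\le\partial_x\partial_yW(X,Y)=-g_v(X,Y').$$
Now $-g_v$ is a Euclidean product on the $(m-2)$-dimensional space $\ker v^\flat/\R v$. Hence the class of $X+Y'$ vanishes only if $X,Y'\in\R v$. In that case $X$ and $Y$ are tangent to $\gamma_{z_0}$, and $d\tau(X)=d\tau(Y)=0$ forces $(X,Y)=0$, which is impossible. Extend $(X,Y)\mapsto[X+Y']$ to a linear map on $\R^{2m}$. By Lemma \ref{Lsecant}, and since $Z$ is locally compact, $Z$ is a countable union of bi-Lipschitz images of compact subsets of $\R^{m-2}$.

The map $\Psi(z,s):=\gamma_z(s)$ is smooth, which proves (i). For (ii) and (iii) consider $D:=\{(z,s)\,|\,z\in Z,\ \gamma_z(s)\in A\}$. A limiting secant $(0,\pm1)$ of $D$ would give a lightlike limiting secant of $A$. So in case (ii) the linear map above, applied to the first component, shows that $D$ is $(m-2)$-rectifiable, and so is $\Psi(D)$. In case (iii) the Borel set $D$ contains at most one point over each $z$. By Fubini's theorem it corresponds to null sets in $\R^{m-2}\times\R$, and so $\HH^{m-1}(\Psi(D))=0$.
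\end{proof}

\begin{prop}\label{Pcrease}
A probability measure $\mu$ vanishes on all crease sets if it satisfies assumption {\rm(a)} or {\rm(b)} of Theorem \ref{Texplicit}, or if it is concentrated on an achronal set and vanishes on $\HH^{m-1}$-null sets.
\end{prop}

\begin{proof}
Assume that $\mu$ does not vanish on $\Cr(f)$. Take $R,z_i,v_i$ from Lemma \ref{Lselect} for $G_f$, with $R$ contained in the set on which $\mu$ is assumed to be concentrated. If $x,x'\in R$ are close and $f(x')\ge f(x)$, then $x'\ll z_i(x)$ is impossible. So $W(x',z_i(x))\le0$ and $v_i(x)^\flat(\Delta)\ge-C|\Delta|^2$ for $i=1,2$. Hence $v_1^\flat(e)\,v_2^\flat(e)\ge0$ for every limiting secant $e$ at any point of $R$. Since $v_i^\flat(v_i)=0$ and $v_1^\flat(v_2),v_2^\flat(v_1)>0$, we get:
\begin{equation}\label{Eplane}
\text{if $av_1+bv_2$ is a limiting secant of $R$, then $ab\ge0$.}
\end{equation}
By Lemma \ref{Lsecant}, applied to a projection along $v_1-v_2$, the set $R$ is $(m-1)$-rectifiable. This contradicts (a). If $R$ is locally uniformly spacelike, then by \eqref{Eplane} no limiting secant lies in the plane spanned by $v_1$ and $v_2$. Projecting along this plane shows that $R$ is $(m-2)$-rectifiable, which contradicts (b).

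It remains to exclude that $R$ is achronal with $\HH^{m-1}(R)>0$. We show that one of the two families of light rays is tangent to $R$, that these rays pass through holes of $R$, and that they cannot concentrate in a few holes.

{\it Step 1: coordinates.} Shrink $R$ and take coordinates in which $e_m$ is timelike. There is $\Lambda$ such that two nearby points which are not related by $\ll$ in either order have distance at most $\Lambda$ times the distance of their projections along $e_m$. Thus $R$ is the graph, over a compact set of positive measure, of a Lipschitz function on $\R^{m-1}$. Choose a new base point $x_0\in R$ over a density point of that set at which the function is differentiable. Let $T$ be the tangent hyperplane. All unit vectors in $T$ are limiting secants of $R$, and none of them is timelike. Now $T$ meets the plane spanned by $v_1(x_0)$ and $v_2(x_0)$ nontrivially, and $av_1+bv_2$ is timelike for $a,b>0$. So \eqref{Eplane} shows that one of the two vectors, say $v_1(x_0)$, lies in $T$.

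After an affine change of coordinates which keeps $e_m$, and a change of $\Lambda$, we have $x_0=0$, $T=\{x^m=0\}$ and $v_1(x_0)=e_1$. Write $x=(x^1,x^\perp,x^m)$ with $x^\perp\in\R^{m-2}$. Let $B_r$ denote the ball of radius $r$ around $0$ in $\R^{m-2}$ and $|\cdot|$ the volume. Below $r\downarrow0$, and all error terms are uniform in the points involved. By density and Fubini's theorem there are $s_0\in(0,r)$ and $s_1\in(2r,3r)$ such that the compact sets $E_j:=\{x^\perp\,|\,x\in R,\ x^1=s_j\}$ satisfy
\begin{equation}\label{Edense}
|B_{2r}\setminus E_j|=o(r^{m-2}),\qquad j=0,1.
\end{equation}
For $m=2$ this means that $E_0$ and $E_1$ are nonempty.

Let $X:=\{x\in R\,|\,x^1=s_0,\ x^\perp\in B_r\}$. For $x\in X$ let $y(x)=\exp_x(tv_1(x))$, where $t=t(x)$ is of order $r$, be the point with first coordinate $s_1$. Let $z(x):=\exp_x(2tv_1(x))$. Then $f(x)=f(y(x))=f(z(x))$, and both $y(x)-x$ and $z(x)-y(x)$ equal $(s_1-s_0)e_1+o(r)$. By \eqref{Edense},
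$$d(x):=\dist(y(x)^\perp,E_1)=o(r).$$

{\it Step 2: the rays pass through holes.} Let $x\in X$, and let $x'\in R$ have first coordinate $s_1$ and $|x'^\perp-y(x)^\perp|\le4\sup_Xd$. Since $R$ is tangent to $T$, one has $x'-x=(s_1-s_0)e_1+o(r)$. Hence
$$W(x,z_2(x'))=v_2(x')^\flat(x'-x)+O(r^2)>0.$$
So $x\ll z_2(x')$ and $f(x)<f(x')$. Consequently neither $x'\le z(x)$ nor $x'\le y(x)$ holds. As $R$ is achronal, neither $x\ll x'$ nor $y(x)\ll x'$ holds. Therefore
\begin{equation}\label{Ehole}
W(x,x')\le0,\qquad W(x',z(x))\le0,\qquad0<|x'-y(x)|\le\Lambda|x'^\perp-y(x)^\perp|.
\end{equation}
In particular $d(x)>0$. For $m=2$ this is already absurd. For $m\ge3$ let $D(x)\subset B_{2r}\setminus E_1$ be the open ball of radius $d(x)$ around $y(x)^\perp$.

{\it Step 3: the rays do not concentrate.}

\begin{claim}
There is $C$ such that for all small $r$ and all $x,\tilde x\in X$ with $D(x)\cap D(\tilde x)\ne\emptyset$ and $d(\tilde x)\le2d(x)$ one has $|\tilde x-x|\le Cd(x)$.
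\end{claim}

Otherwise there are such pairs, along a sequence $r\to0$, for which $\delta:=|\tilde x-x|$ satisfies $d(x)=o(\delta)$. Write $y,z$ and $\tilde y,\tilde z$ for the points associated with $x$ and $\tilde x$. Let $x'\in R$ be a point with first coordinate $s_1$ which realizes $d(x)$. Then $|x'^\perp-\tilde y^\perp|\le4d(x)$. So \eqref{Ehole} holds for both $(x,x')$ and $(\tilde x,x')$, and
$$|x'-y|+|x'-\tilde y|\le5\Lambda d(x)=o(\delta).$$
Also $\delta\le|y-\tilde y|+o(r)=o(r)$. These conclusions are symmetric in $x$ and $\tilde x$, so we may assume $f(x)\le f(\tilde x)$. Then $W(\tilde x,z)\le0$.

The second derivatives of $W$ are bounded by Lemma \ref{Lhess}. By \eqref{Efirst} the function $W(\tilde x,\cdot)+W(\cdot,\tilde z)$ vanishes together with its differential at the midpoint $\tilde y$. Its value at $x'$ is thus $o(\delta^2)$, and \eqref{Ehole} gives $W(\tilde x,x')\ge-o(\delta^2)$. Using $W(x,y)=0$ and $W(x,x')\le0$ we obtain
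$$W(\tilde x,y)=W(\tilde x,x')-W(x,x')+O(\delta|x'-y|)\ge-o(\delta^2).$$
Put $v:=v(x,y)$, $\Delta:=\tilde x-x$ and $g:=g_{v_1(x_0)}$. By Lemma \ref{Lhess} the inequalities for $W(\tilde x,y)$ and $W(\tilde x,z)$ read
$$-v^\flat(\Delta)+\tfrac12g(\Delta,\Delta)\ge-o(\delta^2),\qquad-2v^\flat(\Delta)+\tfrac12g(\Delta,\Delta)\le o(\delta^2).$$
Hence $v^\flat(\Delta)=O(\delta^2)$ and $g(\Delta,\Delta)\ge-o(\delta^2)$. Let $e$ be a limit point of $\Delta/\delta$. Since $|v|$ is of order $r$ and $\delta=o(r)$, we get $v_1(x_0)^\flat(e)=0$ and $g(e,e)\ge0$. By (F2), $e=\pm e_1$. But the first coordinate of $\Delta$ vanishes. This proves the claim.

By Vitali's covering lemma there are pairwise disjoint balls $D(x_j)$ such that every $D(\tilde x)$ meets one of them with $d(\tilde x)\le2d(x_j)$. By the claim the balls of radius $Cd(x_j)$ around $x_j^\perp$ cover $E_0\cap B_r$. Thus
$$|E_0\cap B_r|\le C^{m-2}\sum_j|D(x_j)|\le C^{m-2}|B_{2r}\setminus E_1|,$$
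which contradicts \eqref{Edense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texplicit}]
In all cases $\mu$ vanishes on crease sets by Proposition \ref{Pcrease}. In cases (a) and (b) it vanishes on $\NN(B)$ by Lemma \ref{Lruled}. The same holds in case (c) if $A$ is acausal, since $\mu$ is concentrated on countably many compact subsets of $A$. In the remaining case $B$ is acausal. Lemma \ref{Lmonge} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Tslice}}

\begin{lemma}\label{Lridge}
Assume that $\mu$ does not vanish on the ridge of $w$. In some chart of any given countable atlas there are a compact set $R$ with $\mu(R)>0$, a constant $C$ and continuous fields of unit covectors $\eta_1,\eta_2$ on $R$, which differ everywhere, such that
\begin{equation}\label{Eridge}
\eta_i(x)(x'-x)\le C|x'-x|^2\quad\text{for all }x,x'\in R\text{ with }w(x')\le w(x).
\end{equation}
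\end{lemma}

\begin{proof}
By Lusin's theorem some chart contains a compact set $Q$ such that $w|_Q$ is continuous and $\mu$ does not vanish on the part of the ridge in $Q$. For an integer $C$ consider the triples $(x,\eta_1,\eta_2)$ of a point of $Q$ and two unit covectors which satisfy the inequalities in \eqref{Eridge} for all $x'\in Q$ with $w(x')\le w(x)$. They form a Borel set, because the complement is the projection of a $\sigma$-compact set. By Taylor's formula and the boundedness of $Q$, every ridge point in $Q$ belongs to such a triple with $\eta_1\ne\eta_2$ for some $C$. Apply the selection principle.
\end{proof}

Let $A=\{\sigma=0\}$. Along a causal curve parameterized by $\tau$ a defining function increases strictly near each of its zeros. So it has at most one zero, and it changes sign there from negative to positive. In particular its zero set is acausal.

{\it Step 1: condition {\rm(1)} holds if and only if $\mu$ vanishes on crease sets.} Let $x\in\Cr(f)\cap A$. Choose $z_1,z_2$ near $x$ with $(x,z_i)\in G_f$ and $v_i:=v(x,z_i)$ linearly independent. The functions $W(\cdot,z_i)$ vanish at $x$ and are nonpositive on $\{f\ge f(x)\}$ near $x$. Their differentials at $x$ are $-v_i^\flat$. Suppose that $v_1^\flat-\lambda v_2^\flat$ vanishes on $T_xA$ for some $\lambda\ge0$. Then it equals $c\,d\sigma$, and evaluation on $v_1$ and $v_2$ gives $c\le0$ and $c>0$ respectively, a contradiction. The same holds with the indices exchanged. Hence $x$ lies in the ridge of $-f|_A$.

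Conversely assume that $\mu$ does not vanish on a ridge. Take $R,\eta_i,C$ from Lemma \ref{Lridge}, and extend the chart near $x_0$ to a chart of $M$ with last coordinate $\sigma$. Since $d\sigma\in\inte\CC_x^*$, the line of covectors which restrict to $-\eta_i(x)$ on $T_xA$ meets $\partial\CC^*_x$ in exactly one point $v_i(x)^\flat$. The lightlike fields $v_1,v_2$ are continuous and linearly independent. Apply Lemma \ref{Lshort} to $v_i$, $C$ and $\alpha=d\sigma(x_0)$, and call the resulting maps $y_i$. All limiting secants of $R$ lie in $\ker\alpha$. So after shrinking $R$, by \eqref{Eridge}, there are no distinct $x,x'\in R$ with $x'\le y_i(x)$ and $w(x')\le w(x)$. Lemma \ref{Lorder}, applied to $-w$, shows that $R$ lies in a crease set.

By Theorem \ref{Tacausal}, (1) therefore implies (2), which implies (3). It remains to disprove (3) when $\mu$ does not vanish on some $\Cr(f)$. The difficulty is that all of $\mu$ has to be moved to one acausal set. Take $R\subset A$ and $z_1,z_2$ from Lemma \ref{Lselect}. By Lusin's theorem we may assume that $f|_R$ is continuous.

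{\it Step 2: $f$ can be taken lower semicontinuous.} For a dense sequence $(q_k)$ let $Q_k$ be the causal past of the compact set
$$\{q_k\}\cup\{z_i(x)\,|\,x\in R,\ f(x)\le f(q_k),\ i=1,2\}.$$
It is closed and contained in $\{f\le f(q_k)\}$. If $q\ll q_k\ll q'$, then $q\in Q_k$ and $q'\notin Q_k$. So $\sum_k2^{-k}1_{M\setminus Q_k}$ is a lower semicontinuous semi-time function. For $x\in R$ one has $x\in Q_k$ if and only if $z_i(x)\in Q_k$. Thus the new function takes the same value at $x$, $z_1(x)$ and $z_2(x)$. We call it $f$ from now on.

{\it Step 3: the target.} Let $\chi\colon M\to[0,1]$ be smooth with compact support and $\chi=1$ on $R$. For small $\e>0$ the function $\sigma_\e:=\sigma-\e\chi$ is a defining function which is negative on $R$ and positive on $z_1(R)\cup z_2(R)$. Its zero set $B$ is acausal.

For $x\in A$ the set $B\cap J^+(x)$ is closed and contained in $\{x\}\cup\supp\chi$, hence compact. It is nonempty, because $\sigma_\e(x)\le0$ and an inextendible causal curve from $x$ leaves $\supp\chi$. Set
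$$\hat f(x):=\min\{f(y)\,|\,y\in B\cap J^+(x)\}.$$
The sublevel sets of $\hat f$ are $\sigma$-compact, so $\hat f$ is Borel. For $x\in R$ let $y_i(x)$ be the point of $B$ on the segment from $x$ to $z_i(x)$. It is an interior point of the segment, depends continuously on $x$, and attains the minimum since $f(y_i(x))=f(x)$. For $x\in A\setminus R$ let $y_1(x)=y_2(x)$ be a measurable choice of a minimum point. Put
$$\pi:=\tfrac12(\id,y_1)_\sharp\mu+\tfrac12(\id,y_2)_\sharp\mu,$$
and let $\nu$ be the second marginal. Then $(\mu,\nu)\in\PP_\tau^+(M)$ and $\int\hat f\,d\mu=\int f\,d\nu$. Hence every causal coupling of $\mu$ and $\nu$ is concentrated on
$$G:=\{(x',y)\in(A\times B)\cap J^+\,|\,\hat f(x')=f(y)\}.$$

Let $x\in R$ and $(x',y_i(x))\in G$, and suppose $x'\ne x$. The geodesic through $x$ and $z_i(x)$ meets $A$ only in $x$. So a causal curve from $x'$ to $y_i(x)$, followed by the segment to $z_i(x)$, is not a lightlike geodesic, and $x'\ll z_i(x)$. A timelike curve from $x'$ to $z_i(x)$ meets $B$ in a point $y'\ll z_i(x)$. Then
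$$\hat f(x')\le f(y')<f(z_i(x))=f(y_i(x)),$$
a contradiction. So $x'=x$.

Therefore $P\colon y_i(x)\mapsto x$ is well defined on $Y:=y_1(R)\cup y_2(R)$, and every causal coupling restricts to $(P,\id)_\sharp(\nu|_Y)$ on $M\times Y$. Every causal coupling thus agrees with $\pi$ on $M\times Y$ and dominates $\frac12\sum_i(\id,y_i)_\sharp(\mu|_R)$. As $y_1$ and $y_2$ differ everywhere on $R$, none is induced by a map. \qed

\subsection{Proof of Theorem \ref{Tridge} and Proposition \ref{Pcaustic}}

Identify vectors and covectors of $\R^n$. Call a finite set $F\subset\R^n$ {\it $\theta$-round} if any two unit covectors which attain their maxima over $F$ at the same point have distance at most $\theta$.

\begin{lemma}\label{Lcantor}
Let $F_k$ be finite subsets of the ball of radius $2$ in $\R^n$ such that, for every $\theta>0$, some $\theta$-round set occurs infinitely often among them. Let $r_k>0$ satisfy $\sum_{l>k}r_l=o(r_k)$. For $\omega=(a_k)\in\Omega:=\prod_kF_k$ put
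$$x(\omega):=\sum_kr_kO_ka_k,$$
where $O_k$ is an orthogonal matrix depending only on $a_1,\dots,a_{k-1}$. Then the image $\mu$ under $x$ of the uniform product measure satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Otherwise take $w,R,\eta_i$ from Lemma \ref{Lridge} in the standard chart. Choose $0<\theta<\min_R|\eta_1-\eta_2|$ and a $\theta$-round set $F$ which occurs infinitely often. By martingale convergence there is $\omega$ for which the conditional probability of $x^{-1}(R)$, given $a_1,\dots,a_{k-1}$, tends to $1$. For large $k$ with $F_k=F$ and every $a\in F$, there is therefore a point $x_{k,a}\in R$ with a code beginning with $a_1,\dots,a_{k-1},a$. One has
$$x_{k,b}-x_{k,a}=r_kO_k(b-a)+o(r_k).$$
Choose $a$ with $w(x_{k,a})$ maximal. Along a subsequence $a$ is constant and $O_k^{-1}\eta_i(x_{k,a})\to\zeta_i$. Dividing \eqref{Eridge} by $r_k$ gives $\zeta_i(b-a)\le0$ for all $b\in F$ and $i=1,2$. But $|\zeta_1-\zeta_2|>\theta$, a contradiction.
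\end{proof}

\begin{lemma}\label{Lround}
For $n\ge3$ and $\theta>0$ there is a $\theta$-round set $F$ in the ball of radius $2$ such that the last coordinates satisfy $|a^n-b^n|\le\frac12|a-b|$ for all $a,b\in F$.
\end{lemma}

\begin{proof}
We may assume $\theta<1$. Put $\e:=\theta/4$. Choose unit vectors $u_1,\dots,u_N$ with $\max_j\eta(u_j)\ge1-\e^2$ for all unit $\eta$. Let $S$ be the unit sphere of $\R^{n-1}\times\{0\}$, which has positive dimension. For small $\rho>0$ take a maximal subset of $S$ which is $6N\rho$-separated in the angular metric. Starting from each of its points, place $N$ points with spacing $2\rho$ along a great circle. Let $S_j$ consist of all the $j$-th points. Each $S_j$ is $8N\rho$-dense in $S$, and all placed points have mutual distance at least $\rho$. Set
$$F:=\bigcup_j\big(S_j+\rho^{3/2}u_j\big).$$
Distinct $a,b\in F$ satisfy $|a^n-b^n|\le2\rho^{3/2}$ and $|a-b|\ge\rho-2\rho^{3/2}$. This gives the required inequality for small $\rho$.

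Let $H(\eta):=\max_F\eta$, and let $\eta'$ be the projection of $\eta$ to $\R^{n-1}\times\{0\}$. Then $H(\eta)\le|\eta'|+\rho^{3/2}|\eta|$ for all $\eta$. For unit $\eta$ and small $\rho$,
$$H(\eta)\ge|\eta'|(1-32N^2\rho^2)+\rho^{3/2}(1-\e^2)\ge|\eta'|+\rho^{3/2}(1-2\e^2).$$
If unit covectors $\eta_1,\eta_2$ attain their maxima at the same point, then $H(\eta_1)+H(\eta_2)=H(\eta_1+\eta_2)$. The two bounds give $|\eta_1+\eta_2|\ge2(1-2\e^2)$, and hence $|\eta_1-\eta_2|\le4\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tridge}]
It suffices to work in a chart.

(L)$\Rightarrow$(R). If (R) fails, take $R$ and $\eta_i$ from Lemma \ref{Lridge}. By \eqref{Eridge} every limiting secant $e$ at $x_0$ satisfies $\eta_1(e)\eta_2(e)\ge0$. The vector $\eta_1(x_0)-\eta_2(x_0)$ violates this. By Lemma \ref{Lsecant} a neighborhood of $x_0$ in $R$ lies in a Lipschitz graph over the hyperplane orthogonal to that vector. So (L) fails.

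(R)$\Rightarrow$(D). Let $S$ be a compact part of $\{x^n=g_1-g_2\}$, where $g_1,g_2$ are convex functions of the other coordinates. Let $w:=g_1+g_2$ on $S$, and let $w$ be a larger constant elsewhere. On $S$ one has $w=2g_1-x^n=2g_2+x^n$. Let $p_i$ be a subgradient of $g_i$ at a point $x\in S$. Then the linear functions $(2p_1,-1)$ and $(2p_2,1)$ attain their maxima over $\{w\le w(x)\}$ at $x$. So $S$ lies in a ridge.

For $n=1$ both (L) and (D) say that there are no atoms, so all three conditions agree. Let $n\ge2$. For a Lipschitz function $g$ of one variable let $S$ be a compact part of the cylinder $\{x^2=g(x^1)\}$. Let $w:=x^1$ on $S$, and let $w$ be a larger constant elsewhere. If $\Lambda$ exceeds the Lipschitz constant, the functions $\Lambda x^1\pm x^2$ show that $S$ lies in the ridge of $w$. For $n=2$ this proves (R)$\Rightarrow$(L).

(D)$\not\Rightarrow$(R) for $n\ge2$. There is a $C^1$-function $g$ which agrees with no $C^2$-function on a set of positive measure \cite{kohn}. Normalized surface measure on a compact part $S$ of its cylinder violates (R). By the theorems of Alexandrov and Whitney, a $c-c$ hypersurface is covered up to an $\HH^{n-1}$-null set by countably many $C^2$-hypersurfaces, see \cite{alberti}. Suppose one of these meets $S$ in a set of positive measure. At a density point of the intersection it is tangent to $S$, so near that point it expresses $x^2$ as a $C^2$-function of the other coordinates. By Fubini's theorem this contradicts the choice of $g$. So (D) holds.

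(R)$\not\Rightarrow$(L) for $n\ge3$. Let $(F_k)$ run infinitely often through each of the sets given by Lemma \ref{Lround} for $\theta=\frac12,\frac13,\dots$. Let $\delta_k$ be the smallest distance between two points of $F_k$. Take $O_k=\id$, and choose $r_k$ with $\sum_{l>k}r_l\le\delta_kr_k/(100k)$. The measure of Lemma \ref{Lcantor} satisfies (R). If two codes first differ at the place $k$, with entries $a$ and $b$, the difference $\Delta$ of their images equals $r_k(b-a)$ up to an error of at most $r_k|b-a|/25$. Hence $|\Delta^n|\le\frac35|\Delta|$, and the measure is concentrated on a Lipschitz graph.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcaustic}]
Identify $\R^2$ with $\mathbb C$. For each $N\ge3$ fix a regular $N$-gon inscribed in the unit circle whose vertices have distinct real parts. Its vertex set is $2\pi/N$-round. Let $(F_k)$ run infinitely often through each of these sets. Let $\delta_k\in(0,1]$ be a lower bound for the differences of real parts in $F_k$. Choose $\rho_k>0$ with $\rho_k\le\delta_k^2/100$ and $\rho_{k+1}\le\delta_k\rho_k/100$. For $\omega=(a_k)\in\Omega$ and $t\in\{1,2\}$ put
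$$\phi_k:=\sum_{l\le k}\rho_l\re a_l,\quad\phi:=\lim_k\phi_k,\quad x:=\sum_k\rho_k^3e^{i\phi_{k-1}}a_k,\quad y_t:=(t,x+te^{i\phi}).$$
Let $\mu$ be the law of $(0,x)$ and $\nu$ the average of the laws of $y_1$ and $y_2$. By Lemma \ref{Lcantor}, $\mu$ satisfies (R).

Let $\omega'$ first differ from $\omega$ at the place $k$. Mark its quantities by primes and put $b:=a_k'-a_k$. Summing the tails gives
$$|\phi'-\phi-\rho_k\re b|\le\delta_k\rho_k/10,\qquad|e^{-i\phi}(x'-x)-\rho_k^3b|\le\delta_k\rho_k^3/10.$$
So $\phi'-\phi$ and $\re(e^{-i\phi}(x'-x))$ are nonzero and have the same sign. Moreover $s:=|e^{i\phi'}-e^{i\phi}|^2\ge\delta_k^2\rho_k^2/2$, and therefore $|x'-x|\le3\rho_k^3\le s/2$. The spatial distance between $y_1$ and $y_2'$ is then at least
$$|2e^{i\phi'}-e^{i\phi}|-s/2=\sqrt{1+2s}-s/2\ge1.$$
Hence $y_1(\Omega)\cup y_2(\Omega)$ is achronal.

If $(0,x')\le y_t$, then $|x'-x-te^{i\phi}|\le t$, and so $\re(e^{-i\phi}(x'-x))\ge0$. Thus $\phi'\ge\phi$, with equality only for $\omega'=\omega$. In particular $x$, $y_1$ and $y_2$ are injective on $\Omega$. A causal coupling of $\mu$ and $\nu$ therefore lifts to a coupling $(\omega',\omega)$ of the product measure with itself for which $\phi'\ge\phi$. Both sides have the same mean, so $\omega'=\omega$ almost surely. The only causal coupling thus sends half of the mass at $(0,x)$ to $y_1$ and half to $y_2$.
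\end{proof}

\end{document}
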